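\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CC}{\mathcal C}
\newcommand{\ep}{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{prob}[defi]{Problem}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rema}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lower curvature bounds for Ricci flows with curvature at most $\frac ct$, without non-collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Ricci flow with $|\Rm|\le \frac ct$ locally preserves, up to a factor depending only on $c$ and the dimension, a lower bound on the curvature operator, on the sum of its two lowest eigenvalues, on the complex sectional curvature, or on the PIC1 curvature. The constant $c$ is arbitrary, and neither completeness nor non-collapsing is assumed. The same holds for isotropic curvature if the initial Ricci curvature is bounded below. When $c$ is small it holds for every Ricci flow invariant cone, with no further hypothesis.
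\end{abstract}

\section{Local lower curvature bounds for Ricci flows whose curvature is bounded by $\frac ct$}

The Ricci flow of Hamilton \cite{Ha82} is the equation
\[
\partial_t g(t)=-2\Ric(g(t))
\]
for a smooth family of metrics on a manifold $M^n$. On a closed manifold it preserves non-negativity of the curvature operator, of the isotropic curvature and of several related quantities: see \cite{Ha86}, \cite{BW}, \cite{BS}, \cite{Ng}. Negative lower bounds on these quantities are in general not preserved. To smooth a singular space by Ricci flow one needs to know that they deteriorate by at most a fixed factor. The flows which arise there satisfy $|\Rm|\le \frac ct$, which just fails to be integrable in time. The maximum principle therefore loses a power of $t$, and one is led to the following question.

\begin{prob}\label{problem}
Suppose that a Ricci flow satisfies $|\Rm|\le\frac ct$ on a ball, and that one of these curvature quantities is at least $-1$ there at time zero. Is it at least $-N(n,c)$ on a smaller ball at later times?
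\end{prob}

In dimension three the answer is yes, by work of Simon \cite{Si12} and Simon--Topping \cite{ST}. The known results in higher dimensions need more.

Richard \cite{Ri} treats closed manifolds with scalar curvature at most $\frac ct$ for small $c$, and invariant conditions lying between non-negative curvature operator and non-negative Ricci curvature. Bamler, Cabezas-Rivas and Wilking \cite{BCRW} allow large $c$, but assume that volume is not collapsed. The local versions of their estimate, due to Hochard \cite{Ho}, Lai \cite{Lai} and Lee--Tam \cite{LT}, assume an injectivity radius bound of order $\sqrt t$; see also \cite[Lemma 7.3]{To}, and \cite{CLL} for recent work in that setting. Without non-collapsing, exact non-negativity and certain pinching conditions are known to persist \cite{LT}, \cite{LTo}. Isotropic curvature is not among the conditions treated in \cite{BCRW}. Lower bounds for it are known to persist for $C^0$-small perturbations of a smooth metric; see \cite[Theorem 3.8 and Remark 3.10]{Si24}.

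To state our result we fix some notation. We write $\Box=\partial_t-\Delta_{g(t)}$, and $R$ for the scalar curvature. Distances, balls and volumes at time $t$ are $d_t$, $B_t(x,r)$ and $|\cdot|_t$. The tensor $I$ is the algebraic curvature tensor of constant sectional curvature one. In an evolving orthonormal frame the curvature satisfies $\Box\Rm=Q(\Rm)$, where $Q$ is Hamilton's quadratic map.

\begin{defi}\label{cone}
An \emph{invariant cone} is a closed, convex, $O(n)$-invariant cone $\CC$ of algebraic curvature tensors which contains $I$ in its interior, is not the whole space, and has the following property: $\nu(Q(S))\ge0$ whenever $S\in\CC$ and $\nu$ is a linear functional with $\nu\geq0$ on $\CC$ and $\nu(S)=0$. The \emph{defect} of a Ricci flow with respect to $\CC$ is
\[
\ell(x,t)=\inf\{a\ge0:\ \Rm(x,t)+aI\in\CC\}.
\]
\end{defi}

Averaging over $O(n)$ shows that every element of $\CC$ has non-negative scalar curvature. Hence, for some $K=K(\CC)$,
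\begin{equation}\label{basic}
\ell\le K|\Rm|,\qquad R\ge -n(n-1)\ell .
\end{equation}

The cone $\CC_{IC}$ of non-negative isotropic curvature consists of those $S$ for which
\[
Z(S):=S_{1313}+S_{1414}+S_{2323}+S_{2424}-2S_{1234}\ge0
\]
in every orthonormal four-frame. The cones $\CC_{IC1}$ (weakly PIC1) and $\CC_{IC2}$ (non-negative complex sectional curvature) consist of those $S$ whose product with $\mathbb R$, respectively $\mathbb R^2$, has non-negative isotropic curvature. The non-negative and the $2$-non-negative curvature operators form the cones $\CC_{CO}$ and $\CC_{2CO}$. All five are invariant cones. The last four lie in $\CC_{IC1}$, whose elements have non-negative Ricci curvature.

The following theorem answers Problem \ref{problem} for these four cones, for every $c$. It also answers it for $\CC_{IC}$ when the initial Ricci curvature is bounded below.

\begin{theo}\label{main}
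Let $n\ge4$, $c>0$, and let $\CC$ be one of $\CC_{CO}$, $\CC_{2CO}$, $\CC_{IC2}$, $\CC_{IC1}$, $\CC_{IC}$. There is an $N=N(n,c)$ with the following property. Let $(M^n,g(t))_{t\in[0,T]}$ be a smooth Ricci flow, not necessarily complete, and let $U=B_0(x_0,r)\Subset M$. Assume that on $U$
\begin{itemize}
\item[(i)] $|\Rm(g(t))|\le\frac ct$ for $t\in(0,T]$,
\item[(ii)] $\Rm(g(0))+r^{-2}I\in\CC$,
\item[(iii)] $\Ric(g(0))\ge-(n-1)r^{-2}$. (This follows from (ii) unless $\CC=\CC_{IC}$.)
\end{itemize}
Then
\[
\ell(x,t)\,\big(r-d_0(x_0,x)\big)^2\le N\qquad\text{on }U\times[0,T].
\]
In particular, $\Rm(g(t))+4Nr^{-2}I\in\CC$ on $B_0(x_0,\frac r2)$ for all $t\in[0,T]$.
\end{theo}

The proof uses Lemmas \ref{evolution} and \ref{subsolution} below. The reduction to them, by rescaling at the first time at which the estimate fails, is the one used in \cite[Theorem 1.3]{Si07} for two-sided curvature bounds.

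\begin{proof}
We may assume $r=1$. If $\CC=\CC_{IC}$ and $n\ge6$, we replace $\CC$ by the smaller cone
\[
\CC'=\{S\in\CC_{IC}:\ \text{the two lowest eigenvalues of }\Ric(S)\text{ have non-negative sum}\}.
\]
By (iii), hypothesis (ii) still holds. The defect can only increase, and \eqref{basic} remains valid.

Set $D=1-d_0(x_0,\cdot)$. The continuous function $\ell D^2$ vanishes on $\partial U$ and is at most $1$ at time zero. Let $N>1$ and suppose that the estimate fails. Then there are a first time $t_0>0$ and a point $x\in U$ with $\ell(x,t_0)D(x)^2=N$. Put
\[
\lambda=t_0\,\ell(x,t_0),\qquad A=\frac{D(x)}{2\sqrt{t_0}} .
\]
By (i) and \eqref{basic} we have $0<\lambda\le Kc$. Since $4A^2\lambda=N$, it follows that
\begin{equation}\label{Alarge}
A^2\ge \frac{N}{4Kc}.
\end{equation}

Now pass to the rescaled flow $t_0^{-1}g(t_0t)$, $t\in[0,1]$. The ball $B_0(x,A)$ of the rescaled flow lies in $\{D\ge D(x)/2\}$. Also $t_0=\lambda D(x)^2/N\le\lambda/N$ and $t_0\le A^{-2}$. On this ball the rescaled flow therefore satisfies $|\Rm|\le\frac ct$ and
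\begin{equation}\label{picked}
\ell(x,1)=\lambda,\qquad \ell\le4\lambda,\qquad \ell(\cdot,0)\le\frac\lambda N .
\end{equation}
It also satisfies $\Ric(g(0))\ge-(n-1)A^{-2}$. By \eqref{basic}, \eqref{picked} and Lemma \ref{evolution}, there is a $\Lambda=\Lambda(n,c)$ with
\[
R\ge-\Lambda,\qquad \Box\ell\le(R+\Lambda)\ell .
\]
For large $N$, \eqref{Alarge} allows us to apply Lemma \ref{subsolution}, and we obtain
\[
\lambda\le C(n,c)\Big(\frac\lambda N+4\lambda A^ne^{-A/8}\Big).
\]
In view of \eqref{Alarge}, this is false once $N=N(n,c)$ is large enough.
\end{proof}

The first lemma is the evolution inequality for the defect. For the four cones other than $\CC_{IC}$ it is due to Bamler, Cabezas-Rivas and Wilking. The interaction of isotropic curvature with the two lowest Ricci eigenvalues, which we use for $n\geq 6$, appears in Brendle's work \cite{Br}.

\begin{lemm}\label{evolution}
Let $\CC$ be one of $\CC_{CO}$, $\CC_{2CO}$, $\CC_{IC2}$, $\CC_{IC1}$, or $\CC_{IC}$ with $n\in\{4,5\}$, or $\CC'$ with $n\ge6$. Then along any Ricci flow the defect is locally Lipschitz and satisfies
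\begin{equation}\label{ellineq}
\Box\ell\le R\,\ell+C_n\ell^2
\end{equation}
in the barrier sense and in the sense of distributions.
\end{lemm}

\begin{proof}
In a smooth local orthonormal frame, $\ell$ is the supremum of a family of functions bounded in $C^2$. So it is locally Lipschitz and semiconvex. A barrier inequality for $\ell$ then holds almost everywhere, and the singular part of $\Delta\ell$ is non-negative. It thus suffices to prove \eqref{ellineq} in the barrier sense. For the first four cones this is \cite[Proposition 2.2]{BCRW}.

In the remaining cases, fix a point of space-time where $\ell>0$, and let $S=\Rm+\ell I\in\partial\CC$. Suppose that $\nu$ is a linear functional with
\begin{equation}\label{nu}
\nu\ge0\text{ on }\CC,\qquad \nu(I)=1,\qquad\nu(S)=0,\qquad\nu(Q(S))\ge0 .
\end{equation}
Extend the frame by radial parallel transport in space and as an evolving orthonormal frame in time. Then $-\nu(\Rm)$ touches $\ell$ from below, and $\Box(-\nu(\Rm))=-\nu(Q(\Rm))$ at the point. By \cite[Lemma 2.1]{BW},
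\[
Q(S-\ell I)=Q(S)-2\ell\,\Ric(S)\wedge g+2(n-1)\ell^2I,
\]
where $(h\wedge g)_{ijkl}=h_{ik}g_{jl}+h_{jl}g_{ik}-h_{il}g_{jk}-h_{jk}g_{il}$. Hence, in the barrier sense,
\begin{equation}\label{general}
\Box\ell\le 2\ell\,\nu(\Ric(S)\wedge g)-2(n-1)\ell^2 .
\end{equation}
Since $R(S)=R+n(n-1)\ell$, it remains to find $\nu$ satisfying \eqref{nu} and
\begin{equation}\label{star}
2\nu(\Ric(S)\wedge g)\le R(S).
\end{equation}
Write $K_{ij}=S_{ijij}$. There are two cases.

\emph{Case 1: $Z(S)=0$ for some frame $e_1,\dots,e_4$.} Take $\nu=\frac14Z$. Then \eqref{nu} holds by \cite{BS}, \cite{Ng}. Completing the frame to an orthonormal basis, we have
\[
2\nu(\Ric(S)\wedge g)=\sum_{i\le4}\Ric(S)_{ii}=R(S)-\sum_{j\ge5}\Ric(S)_{jj}.
\]
The last sum is empty if $n=4$. It is non-negative if $n\ge6$, because $S\in\CC'$.

Let $n=5$. Replace $e_1$ by $\cos\theta\,e_1+\sin\theta\,e_5$. The function $Z(S)$ has a minimum at $\theta=0$, and its second derivative gives
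\[
K_{35}+K_{45}-K_{13}-K_{14}+S_{1234}\ge0 .
\]
Rotating $e_2$ instead gives $K_{35}+K_{45}-K_{23}-K_{24}+S_{1234}\ge0$. Adding the two and using $Z(S)=0$, we get $K_{35}+K_{45}\ge0$. In the same way $K_{15}+K_{25}\ge0$. So $\Ric(S)_{55}\ge0$, and \eqref{star} holds.

\emph{Case 2: $\CC=\CC'$, and the eigenvalues $\mu_1\le\dots\le\mu_n$ of $\Ric(S)$ satisfy $\mu_1+\mu_2=0$.} In an eigenbasis, take $\nu=\frac1{2(n-1)}(\Ric_{11}+\Ric_{22})$. Since $\Ric(h\wedge g)=(n-2)h+(\operatorname{tr}h)g$, we have
\[
2\nu(\Ric(S)\wedge g)=\frac{2}{n-1}R(S)\le R(S).
\]
To check the last condition in \eqref{nu}, put $a_k=K_{1k}+K_{2k}$. From $\Ric(Q(S))_{ii}=2\sum_kK_{ik}\mu_k$ we get
\[
(n-1)\,\nu(Q(S))=\sum_{k\ge3}a_k\mu_k,
\]
and $\mu_k\ge\mu_2\ge0$ for $k\ge3$.

Adding the inequalities $Z(S)\ge0$ for the frames $e_p,e_q,e_k,\pm e_l$ gives
\begin{equation}\label{four}
K_{pk}+K_{pl}+K_{qk}+K_{ql}\ge0\qquad\text{for distinct }p,q,k,l.
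\end{equation}
In particular $a_k+a_l\ge0$ for distinct $k,l\geq3$. So either all $a_k$ are non-negative, or $a_j<0$ for exactly one $j$ and $a_k\ge|a_j|$ for the others. In the latter case
\[
\sum_{k\ge3}a_k\mu_k\ge|a_j|\big(R(S)-2\mu_j\big)=|a_j|\sum_{p,q\ne j}K_{pq}.
\]
This is non-negative, as one sees by summing \eqref{four} over all indices different from $j$.
\end{proof}

The second lemma is where collapsing has to be dealt with. We prove it in Section \ref{linear}.

\begin{lemm}\label{subsolution}
Given $n\ge3$ and $c,\Lambda>0$, there are $A_0,C<\infty$ with the following property. Let $(M^n,g(t))_{t\in[0,1]}$ be a smooth Ricci flow, let $A\ge A_0$, and let $U=B_0(x,A)\Subset M$. Assume that on $U$
\begin{equation}\label{hyp}
|\Rm|\le\frac ct,\qquad R\ge-\Lambda,\qquad \Ric(g(0))\ge-(n-1)A^{-2}.
\end{equation}
If $u\ge0$ is locally Lipschitz on $U\times[0,1]$ and $\Box u\le(R+\Lambda)u$ in the sense of distributions, then
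\[
u(x,1)\le C\Big(\sup_Uu(\cdot,0)+A^ne^{-A/8}\sup_{U\times[0,1]}u\Big).
\]
\end{lemm}

Theorem \ref{main} has the following global form. Part (b) removes, for these cones, the smallness of $c$ required in \cite{Ri}.

\begin{coro}
Let $n\geq4$, $\alpha>0$, and let $\CC$ be one of $\CC_{CO}$, $\CC_{2CO}$, $\CC_{IC2}$, $\CC_{IC1}$. Let $(M^n,g(t))_{t\in[0,T]}$ be a smooth Ricci flow with $\Rm(g(0))+\alpha I\in\CC$.
\begin{itemize}
\item[(a)] If $g(0)$ is complete and $|\Rm|\le\frac ct$, then $\Rm(g(t))+N\alpha I\in\CC$ for all $t\in[0,T]$.
\item[(b)] If $M$ is closed and $R\le\frac ct$, then there is an $L=L(n,c)$ such that $\Rm(g(t))+L\alpha I\in\CC$ for all $t\le\min(T,\frac1{L\alpha})$.
\end{itemize}
\end{coro}

\begin{proof}
For (a), apply Theorem \ref{main} at every point with $r=\alpha^{-1/2}$.

For (b), recall that $|S|\le C_nR(S)$ on $\CC_{IC1}$ \cite[Lemma A.2]{LTo}. So $|\Rm|\le\frac{c'}t$ with $c'=c'(n,c)$ as long as $\ell\le\frac1t$. Put $L=N(n,c')+1$. If $\sup_M\ell$ first reached $L\alpha$ at a time $t_0\le\frac1{L\alpha}$, then $\ell\le\frac1t$ on $(0,t_0]$. Part (a) would then give $\ell\le(L-1)\alpha$ on $[0,t_0]$, a contradiction.
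\end{proof}

\begin{rema}
For $\CC_{IC}$, hypothesis (iii) can be dropped when $c$ is small, by Theorem \ref{small} below. We do not know whether it can be dropped when $c$ is large. That case of Problem \ref{problem} is not settled here.
\end{rema}

\section{Local estimates for subsolutions $u$ of $\partial_tu=\Delta u+Ru$ on a possibly collapsed flow}\label{linear}

The equation $\Box u=Ru$ conserves the integral of $u$. This is the observation behind \cite{BCRW}, where it is combined with a heat kernel bound that needs non-collapsing. We shall instead bound $u(x,1)$ by a multiple of the ratio $|B_0(x,1)|_0/|B_1(x,1)|_1$. We then show that this ratio is bounded, however small the two volumes are. No lower Ricci bound at positive times is used. This matters for isotropic curvature, and it distinguishes the argument from the lifting method of \cite{DLSST} for collapsed flows with $\Ric\ge0$.

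In this section $C$ denotes constants depending only on $n$, $c$ and $\Lambda$, and $A_0$ is increased when necessary. We fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. We use three standard facts.

\begin{itemize}
\item[(F1)] Suppose $|\Rm|\le\frac ct$ on $B_0(y,a)\Subset M$. Then for some $\beta=\beta(n,c)$ we have $B_t(y,a-\beta\sqrt t)\subset B_0(y,a)$ \cite[Corollary 3.3]{ST}. Moreover, $\Box\big(d_t(y,\cdot)+\beta\sqrt t\big)\ge0$ in the barrier sense on $B_t(y,a-\beta\sqrt t)\setminus B_t(y,\sqrt t)$ \cite[Lemma 8.3]{Pe}.
\item[(F2)] Suppose $\Ric\ge-ka^{-2}$ on $B(y,4a)\Subset M$, and put $B=B(y,a)$ and $q=\frac{2n}{n-2}$. Then every $C^1$ function $w$ with compact support in $B$ satisfies \cite{SC}
\[
\Big(\frac1{|B|}\int|w|^q\Big)^{2/q}\le \frac{C(n,k)}{|B|}\int\big(a^2|\nabla w|^2+w^2\big).
\]
\item[(F3)] Suppose that a Ricci flow has $|\Rm|\le k$ on $B_1(y,4)\times[\frac12,1]$, with $B_1(y,4)\Subset M$. Suppose that $u\ge0$ is a Lipschitz weak solution of $\Box u\le ku$ there. Then Moser iteration based on (F2) gives (see \cite{SC}, \cite{CTY})
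\[
u(y,1)\le \frac{C(n,k)}{|B_1(y,1)|_1}\int_{1/2}^1\int_{B_1(y,1)}u\,dv_t\,dt .
\]
\end{itemize}
None of these requires a lower bound on volume.

We first replace the initial distance function by a solution of the heat equation.

\begin{lemm}\label{caloric}
Let $(M^n,g(t))_{t\in[0,1]}$ be a smooth Ricci flow with $|\Rm|\le\frac ct$ on $U=B_0(x,A)\Subset M$, where $A\ge A_0(n,c)$. Put $W=B_0(x,\frac A2)$. There are a smooth function $\psi$ on $W\times[0,1]$ and a constant $C_1=C_1(n,c)$ with
\[
\Box\psi=0,\qquad|\nabla\psi|\le C_1,\qquad|\Delta\psi|\le\frac{C_1}{\sqrt t},\qquad|\psi-d_0(x,\cdot)|\le C_1 .
\]
\end{lemm}

\begin{proof}
Choose a smooth domain $\Omega$ with $B_0(x,A-1)\subset\Omega\Subset U$. Choose a smooth $\psi_0$ on $\bar\Omega$ with $|\psi_0-d_0(x,\cdot)|\le1$ and $|\nabla\psi_0|_{g(0)}\le2$. Let $\psi$ solve $\Box\psi=0$ in $\Omega$ with initial and boundary values $\psi_0$. Then $|\psi|\le A+1$, and
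\begin{gather*}
\Box\psi^2=-2|\nabla\psi|^2,\qquad \Box|\nabla\psi|^2=-2|\nabla^2\psi|^2,\\
\Box|\nabla^2\psi|^2\le-2|\nabla^3\psi|^2+C_n|\Rm||\nabla^2\psi|^2 .
\end{gather*}

For $y\in B_0(x,\frac{3A}4)$ and $a=\frac A{20}$, put $\eta=\chi\big((d_t(y,\cdot)+\beta\sqrt t)/a\big)$. For large $A$ we have $\eta=1$ on $B_t(y,\sqrt t)$. By (F1), $\eta$ vanishes outside $B_0(y,a)$, and $|\nabla\eta|^2\le CA^{-2}$ and $\Box\eta\le CA^{-2}$ in the barrier sense. If a tensor $Y$ satisfies $\Box|Y|^2\le-2|\nabla Y|^2+k|Y|^2$ with $k\geq0$, then Young's inequality gives
\[
\Box(\eta^2|Y|^2)\le(k+CA^{-2})|Y|^2 .
\]

Consequently $\eta^2|\nabla\psi|^2+bA^{-2}\psi^2$ is a subsolution of the heat equation for large $b=b(n)$. It is at most $4+4b$ on the parabolic boundary of $B_0(y,a)\times[0,1]$. The maximum principle gives $|\nabla\psi|\le C$ on $B_0(x,\frac{3A}4)\times[0,1]$.

Now let $y\in W$. Since $t|\Rm|\le c$, the function $t\eta^2|\nabla^2\psi|^2+b|\nabla\psi|^2$ is a subsolution for large $b=b(n,c)$. By the gradient bound it is at most $C$ on the same parabolic boundary. Hence $|\nabla^2\psi|\le C/\sqrt t$ on $W$. Integrating $\partial_t\psi=\Delta\psi$ in time gives the last estimate.
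\end{proof}

The next lemma says that the flow does not collapse by more than a bounded factor. Estimates of this kind for complete flows follow from Perelman's entropy \cite{Pe}; see Tian--Zhang \cite{TZ}, Wang \cite{Wa}, and Huang--Peng \cite{HP}. We need one on an incomplete ball, and we obtain it by localising the entropy with a convex function of $\psi$.

\begin{lemm}\label{volume}
Under the hypotheses on the flow in Lemma \ref{subsolution},
\[
|B_0(x,1)|_0\le C\,|B_1(x,1)|_1 .
\]
\end{lemm}

\begin{proof}
Write $V_0=|B_0(x,1)|_0$ and $V_1=|B_1(x,1)|_1$. Put $L=2(1+\beta+C_1)$, and assume $A\ge16L$. By (F1), $B_1(x,1)\subset B_0(x,1+\beta)$, so $\psi\le\frac L2$ on $B_1(x,1)\times[0,1]$. Define
\[
h=\Big(1-\frac\psi L\Big)_+^4 .
\]
This is a $C^3$ function whose support is compactly contained in $B_0(x,2L)$. We have $h\le16$ everywhere and $h\ge\frac1{16}$ on $B_1(x,1)$. Since $\Box h=-12L^{-2}(1-\psi/L)_+^2|\nabla\psi|^2$, we also have
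\begin{equation}\label{h}
-C\sqrt h\le\Box h\le0,\qquad|\nabla h|^2\le Ch .
\end{equation}

Choose a connected smooth domain $\Omega$ with $B_0(x,2L)\subset\Omega\subset B_0(x,3L)$. Bishop--Gromov at time zero and $R\ge-\Lambda$ give
\begin{equation}\label{Omega}
|\Omega|_t\le CV_0\qquad\text{for }t\in[0,1].
\end{equation}
Let $\zeta\in C_c^\infty(B_1(x,1))$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|_{g(1)}\le3$, with $\zeta=1$ on $B_1(x,\frac12)$. Write $\Box^*=-\partial_t-\Delta+R$. Let $\rho$ solve $\Box^*\rho=0$ backwards in time on $\Omega$, with zero boundary values and
\[
\rho(\cdot,1)=\frac{\zeta^2+V_1/|\Omega|_1}{2V_1}.
\]
Then $\rho$ is positive and smooth on $\Omega\times[0,1]$, and $\int_\Omega\rho\,dv_t\le1$. Write $\rho=e^{-f}$. For any smooth function $\xi$ on $\Omega\times[0,1]$,
\begin{equation}\label{duality}
\frac d{dt}\int h\xi\,dv_t=\int\big(\xi\,\Box h-h\,\Box^*\xi\big)\,dv_t .
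\end{equation}

\emph{Step 1: the energy.} Put $E=\Ric+\nabla^2f$ and $P=2\Delta f-|\nabla f|^2+R$. The steady form of Perelman's identity \cite[Proposition 9.1]{Pe} reads $\Box^*(P\rho)=-2|E|^2\rho$. Moreover,
\[
P=2\operatorname{tr}E-|\nabla f|^2-R\le2\sqrt n\,|E|+\Lambda .
\]
Because $\Box h\le0$, this one-sided bound on $P$ is enough. By \eqref{h} and \eqref{duality}, $\mathcal F(t)=\int hP\rho\,dv_t$ satisfies
\[
\mathcal F'=\int\big(P\,\Box h+2h|E|^2\big)\rho\,dv_t\ge\int\big(2h|E|^2-C\sqrt h\,(|E|+1)\big)\rho\,dv_t\ge-C .
\]
Integration by parts gives
\[
\mathcal F=\int\big(h(|\nabla f|^2+R)-2\langle\nabla h,\nabla f\rangle\big)\rho\,dv_t .
\]
At $t=1$ we have $R\le C$. Also $|\nabla f|^2\rho\le18/V_1$ there, and this function vanishes outside $B_1(x,1)$. So $\mathcal F(1)\le C$, and hence $\mathcal F(t)\le C$ for all $t$. By \eqref{h}, $2|\nabla h||\nabla f|\le\frac12h|\nabla f|^2+C$. Together with $R+\Lambda\ge0$ this yields
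\begin{equation}\label{fisher}
\int h\,\big(|\nabla f|^2+R+\Lambda\big)\rho\,dv_t\le C\qquad\text{for }t\in[0,1].
\end{equation}

\emph{Step 2: the entropy.} Put $H(t)=\int h\,\rho\log(V_0\rho)\,dv_t$. A direct computation gives $\Box^*\big(\rho\log(V_0\rho)\big)=-(|\nabla f|^2+R)\rho$. Note that
\begin{equation}\label{xlogx}
\rho\log(V_0\rho)\ge-\frac1{V_0}.
\end{equation}
Using $-C\le\Box h\le0$ together with \eqref{Omega}--\eqref{xlogx}, we obtain
\[
H'=\int\rho\log(V_0\rho)\,\Box h\,dv_t+\int h(|\nabla f|^2+R)\rho\,dv_t\le \frac{C|\Omega|_t}{V_0}+C\le C .
\]
Thus $H(1)\le H(0)+C$.

\emph{Step 3: the two end values.} At time zero let $w=\sqrt{h\rho}$. By \eqref{h} and \eqref{fisher}, $\int(|\nabla w|^2+w^2)\,dv_0\le C$. Apply (F2) on $B_0(x,2L)$, whose volume is comparable to $V_0$. With $\theta=\frac q2-1$, we get $V_0^{\theta}\int w^q\,dv_0\le C$. Since $\log y\le y^\theta/\theta$ and $-h\log h\le1$,
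\[
H(0)=\int w^2\log(V_0w^2)\,dv_0-\int\rho\,h\log h\,dv_0\le C .
\]

We may assume $V_0\ge2V_1$, since otherwise there is nothing to prove. At time one, $\rho\ge\frac1{2V_1}$ and $h\ge\frac1{16}$ on $B_1(x,\frac12)$. This ball has volume at least $V_1/C$, by Bishop--Gromov and $|\Rm(g(1))|\le c$. Using \eqref{Omega} and \eqref{xlogx} on the rest of $\Omega$, we find
\[
H(1)\ge\frac1C\log\frac{V_0}{2V_1}-C .
\]
Since $H(1)\le H(0)+C\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{subsolution}]
Keep the notation $V_0,V_1$. Put $\Phi(s)=e^{-s}\chi(4s/A)$ and $\phi=\Phi(\psi)$. For large $A$, the function $\phi$ has compact support in $W$. We have $|\Phi'|+|\Phi''|\le C(\Phi+e^{-A/8})$, so Lemma \ref{caloric} gives
\[
(\partial_t+\Delta)\phi=2\Phi'(\psi)\Delta\psi+\Phi''(\psi)|\nabla\psi|^2\le\frac C{\sqrt t}\big(\phi+e^{-A/8}\big).
\]
By Bishop--Gromov at time zero, $|B_0(x,a)|_0\le Ca^nV_0$ for $1\le a\le A$. Hence $\int\phi\,dv_0\le CV_0$. Since $R\ge-\Lambda$, we also get $|U|_t\le CA^nV_0$.

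Let $m(t)=\int\phi u\,dv_t$. In its derivative, the term $Ru$ cancels against the derivative of the volume form. So for almost every $t$,
\[
m'\le\int\big(\partial_t\phi+\Delta\phi+\Lambda\phi\big)u\,dv_t\le\frac C{\sqrt t}\Big(m+V_0A^ne^{-A/8}\sup u\Big).
\]
The factor $t^{-1/2}$ is integrable, and Gronwall's inequality gives
\[
m(t)\le CV_0\Big(\sup_Uu(\cdot,0)+A^ne^{-A/8}\sup u\Big)\qquad\text{for }t\in[0,1].
\]
On $B_1(x,4)\times[\frac12,1]$, which lies in $U\times[0,1]$ by (F1), we have $|\Rm|\le2c$, $\Box u\le Cu$ and $\phi\ge1/C$. Therefore (F3) gives
\[
u(x,1)\le \frac C{V_1}\sup_tm(t).
\]
By Lemma \ref{volume}, $V_0\le CV_1$, and the estimate follows.
\end{proof}

\section{Local lower bounds in an arbitrary invariant cone when $c$ is small}

For a general invariant cone the inequality \eqref{star} is not available. If $c$ is small we can do without it, and without any hypothesis on the initial Ricci curvature. Barriers involving $tR$ were used by Simon \cite{Si12} and Richard \cite{Ri} for particular cones. Taking a square root produces one which works for all of them.

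\begin{theo}\label{small}
For every invariant cone $\CC$ there are $\ep>0$ and $N<\infty$ with the following property. Let $(M^n,g(t))_{t\in[0,T]}$ be a smooth Ricci flow, and let $U=B_0(x_0,r)\Subset M$. Assume that $|\Rm|\le\frac\ep t$ and $\Rm(g(0))+r^{-2}I\in\CC$ on $U$. Then
\[
\ell(x,t)\,\big(r-d_0(x_0,x)\big)^2\le N\qquad\text{on }U\times[0,T].
\]
\end{theo}

\begin{proof}
Here all constants depend only on $\CC$, and $\ep\le1$. At each $S\in\partial\CC$ there is a functional satisfying \eqref{nu}. These functionals are uniformly bounded, because $I$ is an interior point of $\CC$. So \eqref{general} gives, in the barrier sense,
\begin{equation}\label{crude}
\Box\ell\le\big(K_1|\Ric|+2(n-1)\ell\big)\ell .
\end{equation}

Suppose that the estimate fails, and rescale as in the proof of Theorem \ref{main}. We obtain a flow on $B_0(x,A)\times[0,1]$ which satisfies \eqref{Alarge} with $c=\ep$, and \eqref{picked} with $\lambda\le K\ep$. By \eqref{basic}, $R+a>0$ on this set, where $a=(4n(n-1)K+1)\ep$. Define
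\[
F=\sqrt{t(R+a)},\qquad\text{so that }F\le C\sqrt\ep .
\]
For $t>0$ we have $\Box F^2=R+a+2t|\Ric|^2\ge2\sqrt2\,F|\Ric|$, and hence
\[
\Box F\ge\sqrt2\,|\Ric|+\frac{|\nabla F|^2}F .
\]
Put $w=1+2K_1F$, and fix $\ep$ so small that $w\le2$. Then
\[
\Box w\ge K_1|\Ric|\,w+|\nabla w|^2 .
\]

Let $\psi$ be the function of Lemma \ref{caloric} for $c=1$, and set
\[
\sigma=\lambda e^{bt}\Big(\frac2N+8e^{\psi-A/4}\Big).
\]
Then $|\nabla\sigma|\le C_1\sigma$ and $\Box\sigma\ge(b-C_1^2)\sigma$. The term $\sigma|\nabla w|^2$ absorbs the cross term $-2\langle\nabla w,\nabla\sigma\rangle$, and we get
\[
\Box(w\sigma)\ge\big(K_1|\Ric|+b-2C_1^2\big)w\sigma .
\]
Choose $b$ with $b-2C_1^2>8(n-1)K$. By \eqref{picked}, this exceeds $2(n-1)\ell$.

For large $A$, the set $\{\psi\le\frac A4\}$ is compact in $W\times[0,1]$ and contains $(x,1)$. By \eqref{picked}, $\ell<w\sigma$ at $t=0$ and where $\psi=\frac A4$. By \eqref{crude}, the two functions cannot touch for a first time in the interior. So $\ell<w\sigma$ on the whole set, and at $(x,1)$ this reads
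\[
\lambda\le C\lambda\Big(\frac1N+e^{-A/4}\Big).
\]
By \eqref{Alarge}, this is false for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCRW} Bamler, R.H., Cabezas-Rivas, E., Wilking, B.
\newblock The Ricci flow under almost non-negative curvature conditions.
\newblock {\em Invent. Math.} 217, 95--126 (2019).

\bibitem{BW} B\"ohm, C., Wilking, B.
\newblock Manifolds with positive curvature operators are space forms.
\newblock {\em Ann. of Math.} 167, 1079--1097 (2008).

\bibitem{Br} Brendle, S.
\newblock Ricci flow with surgery on manifolds with positive isotropic curvature.
\newblock {\em Ann. of Math.} 190, 465--559 (2019).

\bibitem{BS} Brendle, S., Schoen, R.
\newblock Manifolds with $1/4$-pinched curvature are space forms.
\newblock {\em J. Amer. Math. Soc.} 22, 287--307 (2009).

\bibitem{CLL} Chan, P.-Y., Lavoyer, L., Lee, M.-C.
\newblock Weak stability of Ricci flow with almost WPIC1 curvature.
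\newblock arXiv:2611.16910.

\bibitem{CTY} Chau, A., Tam, L.-F., Yu, C.
\newblock Pseudolocality for the Ricci flow and applications.
\newblock {\em Canad. J. Math.} 63, 55--85 (2011).

\bibitem{DLSST} Deruelle, A., Lee, M.-C., Schulze, F., Simon, M., Topping, P.M.
\newblock PIC1 pinched manifolds are flat or compact.
\newblock arXiv:2603.22086.

\bibitem{Ha82} Hamilton, R.S.
\newblock Three-manifolds with positive Ricci curvature.
\newblock {\em J. Differential Geom.} 17, 255--306 (1982).

\bibitem{Ha86} Hamilton, R.S.
\newblock Four-manifolds with positive curvature operator.
\newblock {\em J. Differential Geom.} 24, 153--179 (1986).

\bibitem{Ho} Hochard, R.
\newblock Th\'eor\`emes d'existence en temps court du flot de Ricci pour des vari\'et\'es non-compl\`etes, non-\'effondr\'ees, \`a courbure minor\'ee.
\newblock Thesis, Universit\'e de Bordeaux (2019).

\bibitem{HP} Huang, S., Peng, Z.
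\newblock Local entropy and pseudolocality for complete Ricci flows.
\newblock arXiv:2612.05623.

\bibitem{Lai} Lai, Y.
\newblock Ricci flow under local almost non-negative curvature conditions.
\newblock {\em Adv. Math.} 343, 353--392 (2019).

\bibitem{LT} Lee, M.-C., Tam, L.-F.
\newblock Some local maximum principles along Ricci flows.
\newblock arXiv:2005.03189.

\bibitem{LTo} Lee, M.-C., Topping, P.M.
\newblock Manifolds with PIC1 pinched curvature.
\newblock {\em Geom. Topol.} 29, 4767--4798 (2025).

\bibitem{Ng} Nguyen, H.T.
\newblock Isotropic curvature and the Ricci flow.
\newblock {\em Int. Math. Res. Not.}, no. 3, 536--558 (2010).

\bibitem{Pe} Perelman, G.
\newblock The entropy formula for the Ricci flow and its geometric applications.
\newblock arXiv:math/0211159.

\bibitem{Ri} Richard, T.
\newblock Lower bounds on Ricci flow invariant curvatures and geometric applications.
\newblock arXiv:1111.0859.

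\bibitem{SC} Saloff-Coste, L.
\newblock Uniformly elliptic operators on Riemannian manifolds.
\newblock {\em J. Differential Geom.} 36, 417--450 (1992).

\bibitem{Si07} Simon, M.
\newblock Local results for flows whose speed or height satisfies a bound of the form $\frac ct$.
\newblock arXiv preprint (2007).

\bibitem{Si12} Simon, M.
\newblock Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below.
\newblock {\em J. Reine Angew. Math.} 662, 59--94 (2012).

\bibitem{Si24} Simon, M.
\newblock Preserving curvature lower bounds when Ricci flowing non-smooth initial data.
\newblock arXiv:2411.13204.

\bibitem{ST} Simon, M., Topping, P.M.
\newblock Local control on the geometry in 3D Ricci flow.
\newblock {\em J. Differential Geom.} 122, 467--518 (2022).

\bibitem{TZ} Tian, G., Zhang, Z.
\newblock Relative volume comparison of Ricci flow.
\newblock {\em Sci. China Math.} 64, 1937--1950 (2021).

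\bibitem{To} Topping, P.M.
\newblock Ricci flow and PIC1.
\newblock arXiv:2309.00596.

\bibitem{Wa} Wang, B.
\newblock The local entropy along Ricci flow, Part A: the no-local-collapsing theorems.
\newblock {\em Camb. J. Math.} 6, 267--346 (2018).

\end{thebibliography}
\end{document}
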